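# Bayesian PDE Solvers: The Exact Posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian solver conditions a Gaussian prior on a differential equation holding at finitely many points. For nonlinear equations this posterior is not Gaussian, and the convergence theory for exact data has covered only its mode. Here the posterior itself is analysed for semilinear elliptic equations, under priors whose reproducing kernel Hilbert space is a Sobolev space of order $\tau$. It is shown to contract in $H^2$ at the sharp rate $h^{\tau-2-d/2}$ in the fill-distance $h$. A Bernstein–von Mises theorem in total variation then justifies the Gauss–Newton approximation used in practice. In dimensions $d\le4$, both results hold as soon as the prior is smooth enough for the data to be defined. When the equation has several solutions, the order of their posterior probabilities is determined for $d=1$ and for the planar Laplacian. In the plane, the posterior and its mode can converge to different solutions.

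## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary, let $L=-\operatorname{tr}(A\nabla^2)+b\cdot\nabla$ be uniformly elliptic with coefficients in $C^\infty(\bar\Omega)$, and consider the partial differential equation (PDE)

$$Lu+g(x,u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

A *Bayesian solver* for (1), in the sense of Cockayne et al. (2019), puts a Gaussian prior on $u$ and conditions it on the equation holding at $N$ nodes. The spread of the posterior is meant to describe the discretisation error. Two questions decide whether this is sound. Does the posterior concentrate on the solution as $N\to\infty$? And is it close to the Gaussian approximations that are computed in its place? For linear equations the posterior is Gaussian and the answers are known (Owhadi 2015; Cockayne et al. 2016). For nonlinear equations both questions appear to have remained open, even for $-\Delta u+u^3=f$.

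Earlier work on the nonlinear case falls into three groups. The first concerns the maximum a posteriori (MAP) estimate. Tronarp et al. (2021) obtained its convergence rate for ordinary differential equations as follows. The MAP estimate has the least norm, in the reproducing kernel Hilbert space (RKHS) of the prior, among the functions that satisfy the equation at the nodes. Its norm is therefore at most that of the solution. Its residual is then bounded in a Sobolev space and vanishes at the nodes, so a sampling inequality makes the residual small everywhere. For PDEs, convergence of the MAP estimate is due to Chen et al. (2021), whose model problem has the form (1), and rates are due to Batlle et al. (2025).

The second group concerns the posterior at fixed $N$. Cockayne et al. (2019) and Chen et al. (2025) construct it as a small-noise limit, and Gaussian approximations are examined numerically by Wang et al. (2021) and Chen et al. (2025). The third approach adds noise. In the work closest to the present one, Gaudlitz and Wang (2026) prove contraction at the minimax regression rate, up to a logarithm, together with Bernstein–von Mises theorems. Their data are noisy evaluations at random points and their prior is a truncated Gaussian series. With exact data there is no likelihood, the posterior is singular with respect to the prior, and the rates are those of approximation rather than regression.

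Both questions are answered here for (1), with exact data, deterministic nodes and a fixed, untruncated prior. The starting point is that the argument of Tronarp et al. (2021) uses optimality only through a norm bound, and can be made to tolerate a bound as large as $\sqrt N$. A posterior draw is an interpolant plus a small Gaussian remainder, and a comparison of volumes shows that the interpolant obeys such a bound with overwhelming probability. This gives the sharp contraction rate (Theorem 3) and a Bernstein–von Mises theorem with a polynomial error (Theorem 4). The nonlinearity must satisfy a sign condition but may grow arbitrarily fast, and the solution need be neither unique nor in the RKHS. The behaviour of the posterior cannot be read off from its mode, since the two can have different limits (Section 6.1).

The model is set up in Section 2, and the posterior and its linearisation are described in Section 3. Section 4 collects the interpolation estimates used in the convergence analysis of Section 5. Multiple solutions are treated in Section 6, a weaker result for other types of equation is given in Section 7, and Section 8 states what remains open.

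### 1.1 Notation

The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The Sobolev spaces of real order on $\Omega$ are $W^{s,q}$ and $H^s=W^{s,2}$. The Hölder–Zygmund space is $\mathcal C^s$, which is the usual Hölder space for non-integer $s$. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm. The derivative of $g(x,y)$ in $y$ is $g_y$.

Constants $c,C>0$ may depend on the equation, the prior, the mesh ratio $\rho$, and a parameter $R$ where one is present, but not otherwise on the nodes. All estimates are asserted for $h$ below a threshold with the same dependence.

## 2 A Probabilistic Collocation Model

### 2.1 The Prior

The prior is a centred Gaussian measure on $C^2(\bar\Omega)$. Its RKHS $(\mathbb H,\|\cdot\|)$ equals $H^\tau$, with an equivalent norm. It is assumed that $\tau>2+d/2$, which is exactly the condition for $v\mapsto Lv(x)$ to be bounded on $\mathbb H$. Set

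$$\sigma=\tau-2,\qquad \alpha=\tau-2-d/2>0.$$

The standard example is the Matérn process of smoothness $2+\alpha$.

### 2.2 The Data Model

Let $X=\{x_1,\dots,x_N\}\subset\Omega$ and $X_\partial\subset\partial\Omega$ be finite sets of nodes, with fill-distance

$$h=\max\Big\{\sup_{x\in\Omega}\operatorname{dist}(x,X),\ \sup_{x\in\partial\Omega}\operatorname{dist}(x,X_\partial)\Big\}.$$

**Assumption 1.** *Distinct points of $X\cup X_\partial$ are at least $h/\rho$ apart, for a fixed $\rho$.*

Consequently $N\asymp h^{-d}$ and $\#X_\partial\le CN$. The information operator is

$$\mathcal Z[u]=Lu+g(\cdot,u)-f,$$

and the data state that $u=0$ on $X_\partial$ and $\mathcal Z[u]=0$ on $X$. The boundary data are linear. Conditioning on them gives a centred Gaussian measure $\Pi_0$ with RKHS $\mathbb H_0=\{v\in\mathbb H: v=0\text{ on }X_\partial\}$. With

$$Ju=(u(x_i))_{i},\qquad \Lambda u=(Lu(x_i))_{i},\qquad G(a)=\big(f(x_i)-g(x_i,a_i)\big)_{i},$$

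the remaining data read $\Lambda u=G(Ju)$. Kernels and adjoints of these operators are always taken in $\mathbb H_0$.

## 3 Exact and Linearised Inference

### 3.1 The Exact Posterior

The map $(J,\Lambda):\mathbb H_0\to\mathbb R^{2N}$ is onto. Let $\Psi(a,z)$ be the element of least norm with $Jv=a$ and $\Lambda v=z$, which is linear in $(a,z)$. Under $\Pi_0$,

$$u=\Psi(Ju,\Lambda u)+W, \tag{2}$$

where $(Ju,\Lambda u)$ has the density $\pi(a,z)\propto\exp(-\frac12\|\Psi(a,z)\|^2)$, and $W$ is an independent centred Gaussian process with RKHS $\ker J\cap\ker\Lambda$.

Put $\psi(a)=\Psi(a,G(a))$. The *exact posterior* $\Pi_N$ is the law of $\psi(a)+W$, where $a$ is independent of $W$ and has the density

$$\frac{\pi(a,G(a))}{Z},\qquad Z=\int\pi(a,G(a))\,da. \tag{3}$$

This decomposition and its justification below are known; see Chen et al. (2025).

**Proposition 1.** *For fixed nodes, the probability measures proportional to $\exp(-|\Lambda u-G(Ju)|^2/2\varepsilon^2)\,\Pi_0(du)$ converge weakly to $\Pi_N$ as $\varepsilon\to0$.*

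*Proof.* Use (2) and substitute $z=G(a)+\varepsilon r$. Since $\sup_z\pi(a,z)$ is integrable in $a$, dominated convergence applies. ∎

### 3.2 Inference with a Linearised Equation

The set of interpolants is $\mathcal I=\{v\in\mathbb H_0:\mathcal Z[v]=0\text{ on }X\}$, and a MAP estimate is a minimiser of $\|\cdot\|$ on $\mathcal I$. Let $\hat u$ be any local minimiser, and let $\hat G$ be the first-order Taylor polynomial of $G$ at $J\hat u$. The linearised data $\Lambda u=\hat G(Ju)$ are equivalent to $\hat\Lambda u=\hat\Lambda\hat u$, where

$$\hat\Lambda=\Lambda+\operatorname{diag}\big(g_y(x_i,\hat u(x_i))\big)J.$$

Conditioning $\Pi_0$ on them gives the *Gauss–Newton approximation* $\hat\Gamma$.

Since $\hat\Lambda$ is onto, the Lagrange multiplier rule gives $\hat u\perp\ker\hat\Lambda$. Hence $\hat\Gamma$ is Gaussian with mean $\hat u$ and RKHS $\ker\hat\Lambda$. As in Section 3.1, it is the law of $\hat\psi(a)+W$, where $\hat\psi(a)=\Psi(a,\hat G(a))$ and $a$ has the density $\pi(a,\hat G(a))/\hat Z$. The constant $\hat Z$ is the prior density of $\hat\Lambda u$ at $\hat\Lambda\hat u$:

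$$\hat Z=(2\pi)^{-N/2}\det(\hat\Lambda\hat\Lambda^*)^{-1/2}\exp\big(-\tfrac12\|\hat u\|^2\big). \tag{4}$$

Under $\hat\Gamma$, the vector $\hat\psi(a)-\hat u$ is standard Gaussian in the $N$-dimensional space $\operatorname{ran}\Psi\cap\ker\hat\Lambda$. Therefore

$$\|\hat\psi(a)\|^2-\|\hat u\|^2\sim\chi^2_N. \tag{5}$$

## 4 Interpolation in the Reproducing Kernel Hilbert Space

### 4.1 Sampling Inequalities and Sobolev Estimates

**Theorem 1.** *Let $s>d/2$ and $2\le q\le\infty$, and let $m$ be an integer with $0\le m<s-d/2+d/q$. If $F\in H^s$ vanishes on $X$, then*

$$\|F\|_{W^{m,q}}\le Ch^{s-m-d/2+d/q}\|F\|_{H^s}. \tag{6}$$

*If $v\in\mathbb H_0$, then*

$$\|v\|_{H^{3/2}(\partial\Omega)}\le Ch^{\sigma}\|v\|,\qquad \|v\|_{L^\infty(\partial\Omega)}\le Ch^{2+\alpha}\|v\|. \tag{7}$$

*Proof.* Inequality (6) is Theorem 4.1 of Arcangéli et al. (2007). Its counterpart on closed manifolds (Fuselier and Wright 2012, Lemma 10) and the trace theorem give $\|v\|_{L^2(\partial\Omega)}\le Ch^{\tau-1/2}\|v\|$. Interpolation with $\|v\|_{H^{\tau-1/2}(\partial\Omega)}\le C\|v\|$ gives (7). For $d=1$, $X_\partial=\partial\Omega$ and (7) is trivial. ∎

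Three further standard facts are used. The first is the pair of Moser estimates (Taylor 2011, Chapter 13): for smooth $F$,

$$\begin{aligned}\|vw\|_{H^\sigma}&\le C\big(\|v\|_\infty\|w\|_{H^\sigma}+\|w\|_\infty\|v\|_{H^\sigma}\big),\\ \|F(\cdot,v)\|_{H^\sigma}&\le C(F,M)\big(1+\|v\|_{H^\sigma}\big)\quad\text{if }\|v\|_\infty\le M.\end{aligned} \tag{8}$$

Second, for $s>t$ the $i$th singular value of the embedding $H^s\to H^t$ is at most $Ci^{-(s-t)/d}$ (Edmunds and Triebel 1996, Chapter 3). Third, the standard deviation of a linear functional under a Gaussian measure equals its norm on the RKHS.

### 4.2 Prescribing Data at the Nodes

The second part of the next lemma adapts a device of Narcowich et al. (2006) for functions outside the RKHS.

**Lemma 1.** *(i) $\|\Psi(0,z)\|\le Ch^{-\alpha}|z|$.*

*(ii) Let $u\in\mathcal C^{2+\alpha}$ vanish on $\partial\Omega$. There is $\tilde u\in\mathbb H_0$ with $J\tilde u=Ju$, $\Lambda\tilde u=\Lambda u$, and, with $C$ depending on $u$,*

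$$\|\tilde u\|\le C\sqrt N,\qquad \|\tilde u-u\|_{C^2}\le Ch^\alpha.$$

*Proof.* Let $\chi$ be smooth, supported in the open unit ball and equal to one near the origin. The functions $\chi_x=\chi(2\rho(\cdot-x)/h)$, $x\in X\cup X_\partial$, have disjoint supports. Define

$$B z=-\sum_{i=1}^N z_i\frac{|\cdot-x_i|^2}{2\operatorname{tr}A(x_i)}\chi_{x_i}\in\mathbb H_0.$$

Then $JBz=0$, $\Lambda Bz=z$ and $\|Bz\|_{C^2}\le C|z|_\infty$. Scaling gives $\|Bz\|_{H^s}\le Ch^{2-s+d/2}|z|$ for integers $s\geq0$, and interpolation extends this to $s=\tau$. This proves (i).

For (ii), extend $u$ to $\mathbb R^d$ and let $v$ be its Littlewood–Paley partial sum up to frequency $1/h$. Then $\|v\|\le Ch^{-d/2}$ and $\|v-u\|_{C^m}\le Ch^{2+\alpha-m}$ for $m=0,1,2$. Set

$$v'=v+\sum_{x\in X\cup X_\partial}(u-v)(x)\chi_x,\qquad \tilde u=v'+B\Lambda(u-v').$$

This function has the required data. By the same scaling, each of the two corrections has norm at most $C\sqrt N$ in $\mathbb H$ and at most $Ch^\alpha$ in $C^2$. ∎

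### 4.3 Volume Estimates

The powers of $h$ in the following two bounds will cancel, which is why the contraction rate carries no logarithm.

**Lemma 2.** *(i) If $D$ is diagonal with entries bounded by a constant, and $T=\Lambda+DJ$, then $\det(TT^*)^{1/2}\le(Ch^\alpha)^N$.*

*(ii) $\displaystyle\int e^{\|\psi(a)\|^2/4}\,\pi(a,G(a))\,da\le(Ch^{-\alpha})^N$.*

*Proof.* (i) Extend $F\in H^\sigma$ to $\mathbb R^d$, and apply the scaled Sobolev embedding on disjoint balls around the nodes. This gives

$$|JF|\le Ch^{-d/2}\big(\|F\|_2+h^\sigma\|F\|_{H^\sigma}\big).$$

Hence $|Tv|\le Ch^{-d/2}(\|v\|_{H^2}+h^\sigma\|v\|)$. On a subspace of codimension less than $i$, $\|v\|_{H^2}\le Ci^{-\sigma/d}\|v\|$. For $i\le N$, the $i$th singular value of $T$ is therefore at most $Ch^{-d/2}i^{-\sigma/d}$. Multiplying these bounds and using $N!\ge(N/e)^N$ proves (i).

(ii) Under $\Pi_0$, let $\Sigma$ be the covariance of $Ju$, and $\Sigma'$ the conditional covariance of $\Lambda u$ given $Ju$. Then

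$$\|\Psi(a,z)\|^2\ge a^{\mathsf T}\Sigma^{-1}a,\qquad \|\Psi(0,z)\|^2=z^{\mathsf T}(\Sigma')^{-1}z.$$

Lemma 1(i) gives $\Sigma'\succeq ch^{2\alpha}I$. The integrand is at most

$$(2\pi)^{-N}(\det\Sigma\det\Sigma')^{-1/2}\exp\big(-\tfrac14a^{\mathsf T}\Sigma^{-1}a\big),$$

whose integral is at most $(\det\Sigma')^{-1/2}\le(Ch^{-\alpha})^N$. ∎

## 5 Convergence Analysis

Two further assumptions are in force in Sections 5 and 6.

**Assumption 2.** *$f\in\mathcal C^\alpha$, $g\in C^\infty(\bar\Omega\times\mathbb R)$, and $g(x,y)\operatorname{sign}y\ge-c_g$ for a constant $c_g$. If $d\ge5$, then also $\tau>3d/2-2$.*

**Assumption 3.** *For every solution $u^*$ of (1), the operator $L+g_y(\cdot,u^*)$ is injective under Dirichlet conditions.*

The sign condition and Assumption 3 both hold if $g_y\ge0$, and the solution is then unique. Examples are $y^3$, $\sinh y$ and $e^y$.

Take $p=2$ if $d\le3$. If $d\ge4$, then $\alpha>d-4$, so $p>d/2$ can be chosen close enough to $d/2$ to make $\beta$ below positive. Define

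$$\kappa=\alpha+d/p,\qquad \beta=2\kappa-\alpha-d>0. \tag{9}$$

Then $\kappa<2+\alpha$ and $0<\kappa-d/2\le\alpha$. For $d\le3$, $\kappa=\sigma$ and $\beta=\alpha$.

### 5.1 Regularity and Stability of the Solutions

**Proposition 2.** *Equation (1) has finitely many solutions $u_1,\dots,u_n$ in $W^{2,p}$, with $n\ge1$, and they belong to $\mathcal C^{2+\alpha}$. If $\mathcal L$ is $L$ or one of the operators $\mathcal L_j=L+g_y(\cdot,u_j)$, then for $v\in C^2(\bar\Omega)$,*

$$\begin{aligned}\|v\|_{H^2}&\le C\big(\|\mathcal Lv\|_2+\|v\|_{H^{3/2}(\partial\Omega)}\big),\\ \|v\|_\infty&\le C\big(\|\mathcal Lv\|_p+\|v\|_{L^\infty(\partial\Omega)}\big).\end{aligned} \tag{10}$$

*Proof.* This is classical elliptic theory (Gilbarg and Trudinger 2001, Chapters 8, 9 and 11; Triebel 1983, Chapter 4). Put $c_1=\|f\|_\infty+c_g$. A solution satisfies $Lu\le c_1$ where it is positive and $Lu\ge-c_1$ where it is negative. The maximum principle thus bounds all solutions. The bound survives truncation of $g$ at large $|y|$, so Schauder's fixed point theorem gives existence. By elliptic regularity the solutions form a bounded subset of $\mathcal C^{2+\alpha}$, which is compact in $C(\bar\Omega)$.

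An injective $\mathcal L$ has a bounded Dirichlet inverse $L^q\to W^{2,q}$ for $1<q<\infty$. Subtracting from $v$ the $L$-harmonic extension of its boundary values gives (10). The second estimate in (10) shows that each solution is isolated, so there are finitely many. ∎

Fix $\varepsilon_0\in(0,1]$ such that $\|u_j-u_k\|_\infty\ge3\varepsilon_0$ for $j\ne k$. Applying Lemma 1(ii) to $u_j$ gives functions $\tilde u_j\in\mathcal I$.

### 5.2 Interpolants of Moderate Norm

The constant in (8) depends on the maximum norm, which a bound of order $\sqrt N$ in $\mathbb H$ does not control. The maximum principle is therefore first extended to interpolants.

**Lemma 3.** *If $v\in\mathcal I$ and $\|v\|\le R\sqrt N$, then $\|v\|_\infty\le C$.*

*Proof.* The assumptions imply $\tau>d$. Suppose that $M=\|v\|_\infty\ge1$ and $M=\max v$; the other sign is symmetric. Interpolation between $L^\infty$ and $\mathcal C^{\tau-d/2}\supset H^\tau$ gives

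$$h\|\nabla v\|_\infty\le CMh^{1-d/(2\tau-d)}=o(1)M.$$

Let $x\in U=\{v>M/2\}$. Then $v>0$ within distance $5h$ of $x$. There is thus no boundary node within that distance, and the ball $B_x$ of radius $3h$ about $x$ lies in $\Omega$.

The point $x$ is in the convex hull of $X\cap B_x$. Indeed, for every unit vector $e$ there is a node $x_i$ within $h$ of $x+\frac32he$. This node lies in $B_x$ and satisfies $e\cdot(x_i-x)>0$, so no hyperplane separates $x$ from $X\cap B_x$.

At the nodes in $B_x$, $Lv=f-g(\cdot,v)\le c_1$. Convex combinations reproduce affine functions, so

$$Lv(x)\le c_1+2\omega(x),\qquad \omega(x)=\inf_{\ell\text{ affine}}\|Lv-\ell\|_{L^\infty(B_x)}.$$

Put $s=\min(\sigma,2)$, $\theta=(s+2)/\tau$ and $q=2/\theta$. Thus $(s,q)=(\sigma,2)$ if $\tau\le4$, and $(s,q)=(2,\tau/2)$ otherwise. In both cases $sq>d$ and $q>d/2$. The Bramble–Hilbert lemma (Dupont and Scott 1980) gives $\omega(x)\le Ch^{s-d/q}|Lv|_{W^{s,q}(B_x)}$, with the Sobolev seminorm on the right. Integrating the $q$th power over $U$ yields

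$$\|\omega\|_{L^q(U)}\le Ch^s\|v\|_{W^{s+2,q}}\le Ch^sM^{1-\theta}\|v\|^\theta\le Ch^{s-d/q}M=o(1)M.$$

The second step is the Gagliardo–Nirenberg inequality (Brezis and Mironescu 2018).

Let $w$ solve $Lw=c_1+2\omega\mathbf 1_U$ with zero boundary values. Then $0\le w\le C+o(1)M$, since $q>d/2$. The function $v-M/2-w$ is a subsolution on $U$ and is nonpositive on $\partial U$. The weak maximum principle gives $M/2\le C+o(1)M$. ∎

The sampling argument can now be applied to the whole ball of radius $R\sqrt N$.

**Proposition 3.** *If $v\in\mathcal I$ and $\|v\|\le R\sqrt N$, then for some $j$,*

$$\|v-u_j\|_{H^2}\le Ch^\alpha,\qquad \|v-u_j\|_\infty\le Ch^{\kappa-d/2}.$$

*Proof.* The function

$$\mathcal Z[v]-\mathcal Z[\tilde u_1]=L(v-\tilde u_1)+g(\cdot,v)-g(\cdot,\tilde u_1)$$

vanishes on $X$. By Lemma 3 and (8), its $H^\sigma$ norm is at most $Ch^{-d/2}$. Also $\|\mathcal Z[\tilde u_1]\|_\infty\le Ch^\alpha$ by Lemma 1. Theorem 1 therefore gives

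$$\begin{aligned}\|\mathcal Z[v]\|_2+\|v\|_{H^{3/2}(\partial\Omega)}&\le Ch^\alpha,\\ \|\mathcal Z[v]\|_p+\|v\|_{L^\infty(\partial\Omega)}&\le Ch^{\kappa-d/2}.\end{aligned} \tag{11}$$

Take any sequence of such functions with $h\to0$. Subtract from each the $L$-harmonic extension of its boundary values, which tends to zero uniformly. What remains is bounded in $W^{2,p}$, so a subsequence converges uniformly and weakly in $W^{2,p}$. By (11) the limit solves (1). Hence $\min_j\|v-u_j\|_\infty\to0$, uniformly over the admissible $v$.

For the nearest $u_j$, Taylor's theorem gives $\mathcal L_j(v-u_j)=\mathcal Z[v]+O(|v-u_j|^2)$ pointwise. Apply (10) and (11), and absorb the quadratic term in the left-hand side. ∎

Let $\hat u_j$ minimise the norm on $\{v\in\mathcal I:\|v-u_j\|_\infty\le\varepsilon_0\}$. This set is weakly closed and contains $\tilde u_j$, so a minimiser exists, and Proposition 3 gives

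$$\|\hat u_j\|\le C\sqrt N,\qquad \|\hat u_j-u_j\|_\infty\le Ch^{\kappa-d/2}. \tag{12}$$

In particular, $\hat u_j$ is a local minimiser on $\mathcal I$. Any MAP estimate can be taken as one of the $\hat u_j$. The objects of Section 3.2 belonging to $\hat u_j$ are written $\Lambda_j,G_j,\psi_j,Z_j$ and $\Gamma_j$.

### 5.3 Comparison with the Linearised Model

**Lemma 4.** *If $v\in\ker\Lambda_j$, then $\|v\|_\infty\le Ch^\kappa\|v\|$. Consequently the quantity*

$$S_j(a)=h^{-2\kappa}\Big(\frac1N\sum_{i=1}^N|a_i-\hat u_j(x_i)|^4\Big)^{1/2}$$

*satisfies $\mathbb E_{\Gamma_j}e^{cS_j}\le C$.*

*Proof.* The function $F=Lv+g_y(\cdot,\hat u_j)v$ vanishes on $X$. By (8) and (12), $\|F\|_{H^\sigma}\le C\|v\|+Ch^{-d/2}\|v\|_\infty$. Then (6) and (12) give

$$\|\mathcal L_jv\|_p\le Ch^\kappa\|v\|+Ch^{\kappa-d/2}\|v\|_\infty.$$

The first claim follows from (7) and (10) on absorbing the last term.

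Under $\Gamma_j$, the variables $\xi_i=h^{-\kappa}(a_i-\hat u_j(x_i))$ are therefore centred Gaussians with bounded variances. Since $t\mapsto\cosh(c\sqrt t)$ is convex, $\mathbb E\cosh(cS_j)\le\max_i\mathbb E\cosh(c\xi_i^2)$, which is bounded for small $c$. ∎

Define

$$A_j=\big\{a:\ \|\psi(a)\|\le R\sqrt N,\ |a-J\hat u_j|_\infty\le\varepsilon_0\big\}.$$

Every $\psi(a)$ belongs to $\mathcal I$, and $|Ju_j-Ju_k|_\infty\to\|u_j-u_k\|_\infty$ as $h\to0$. By Proposition 3 and (12), the sets $A_j$ therefore partition $\{a:\|\psi(a)\|\le R\sqrt N\}$, and

$$|a-J\hat u_j|_\infty\le Ch^{\kappa-d/2}\quad\text{on }A_j. \tag{13}$$

**Lemma 5.** *There is $R_0$ such that, for every fixed $R\ge R_0$, $\Gamma_j(a\notin A_j)\le Ch^\beta$ and*

$$\int_{A_j}\big|\pi(a,G(a))-\pi(a,G_j(a))\big|\,da\le Ch^\beta Z_j.$$

*Proof.* If $|a-J\hat u_j|_\infty\le\varepsilon_0$, Taylor's theorem gives $|G(a)-G_j(a)|\le C\sqrt Nh^{2\kappa}S_j(a)$. Lemma 1(i) and (9) then give

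$$\|\psi(a)-\psi_j(a)\|=\|\Psi(0,G(a)-G_j(a))\|\le Ch^{\beta+d/2}S_j(a). \tag{14}$$

By Lemma 4 and (5), outside an event of $\Gamma_j$-probability at most $Ch^\beta$, both $S_j\le h^{-\beta}$ and $\|\psi_j(a)\|^2\le\|\hat u_j\|^2+2N$. When these hold,

$$|a-J\hat u_j|_\infty^2\le\sqrt Nh^{2\kappa-\beta}\le Ch^\sigma,$$

so (14) applies. With (12), it gives $\|\psi(a)\|\le R_0\sqrt N$ for a suitable $R_0$. This proves the first claim.

On $A_j$, (13) gives $S_j\le Ch^{-d}$, so (14) is at most $C\sqrt N$. Hence

$$\big|\|\psi\|^2-\|\psi_j\|^2\big|\le\|\psi-\psi_j\|\big(2\|\psi\|+\|\psi-\psi_j\|\big)\le Ch^\beta S_j.$$

The integral is thus at most $Z_j\,\mathbb E_{\Gamma_j}(e^{Ch^\beta S_j}-1)$. Since $e^{tS}-1\le(t/c)e^{cS}$ for $0\le t\le c$, Lemma 4 completes the proof. ∎

### 5.4 Convergence of the Posterior

The next result does for the posterior what the minimum norm property does for the MAP estimate. Setting a lower bound on the evidence against a bound on the prior tail is a familiar strategy in Bayesian nonparametrics (Ghosal et al. 2000). Here both bounds concern densities on a set of prior probability zero.

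**Theorem 2.** $\mathbb E_{\Pi_N}\exp\big(\tfrac14\|\psi(a)\|^2\big)\le e^{CN}$.

*Proof.* Lemma 5 with $R=R_0$ gives $Z\ge Z_1/2$. By (4), (12) and Lemma 2(i), $Z_1\ge(Ch^\alpha)^{-N}$. Divide the bound of Lemma 2(ii) by $Z$. ∎

From now on, $R\ge R_0$ is fixed so large that Theorem 2 gives

$$\mathbb E_{\Pi_N}\Big[e^{\|\psi(a)\|^2/8}\,\mathbf 1\{\|\psi(a)\|>R\sqrt N\}\Big]\le e^{-N}. \tag{15}$$

**Theorem 3 (Contraction).** *Under Assumptions 1–3,*

$$\int\min_j\|u-u_j\|_{H^2}^2\,\Pi_N(du)\le Ch^{2\alpha}.$$

*Conversely, $\int\|u-v\|_{H^2}^2\,\Pi_N(du)\ge ch^{2\alpha}$ for every $v\in H^2$.*

*Proof.* Write $u=\psi(a)+W$. Proposition 3 and (15) give $\mathbb E\min_j\|\psi(a)-u_j\|_{H^2}^2\le Ch^{2\alpha}$. The functions in the RKHS of $W$ vanish on $X$. By (6) with $(s,m,q)=(\tau,2,\infty)$, every derivative of $W$ of order at most two has pointwise variance at most $Ch^{2\alpha}$. This proves the upper bound.

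Since $W$ is centred and independent of $a$, the second integral is at least $\mathbb E\|W\|_{H^2}^2\ge c\,\mathbb E\|LW\|_2^2$. For a small fixed $\eta$, the points $x$ at distance at least $\eta h$ from all nodes fill at least half of $\Omega$. At such a point, the construction in Lemma 1(i) gives $w\in\ker J\cap\ker\Lambda$ with $Lw(x)=1$ and $\|w\|\le Ch^{-\alpha}$. Hence $\operatorname{Var}LW(x)\ge ch^{2\alpha}$, and integration gives the lower bound. ∎

**Remark 1.** No solver using the same data has a better rate uniformly over balls of $\mathcal C^\alpha$. Adding bumps of height $h^\alpha$ and width of order $h$ between the nodes changes $f$ by a bounded amount in $\mathcal C^\alpha$ and leaves the data unchanged. It changes $f$ by $ch^\alpha$ in $L^2$, and hence moves the solutions by at least $ch^\alpha$ in $H^2$.

**Theorem 4 (Bernstein–von Mises).** *Under Assumptions 1–3, let $\Gamma=\sum_jw_j\Gamma_j$, where $w_j=Z_j/\sum_kZ_k$. The laws of $(u(x_1),\dots,u(x_N))$ under $\Pi_N$ and $\Gamma$ are within $Ch^\beta$ in total variation. Moreover, $u\sim\Pi_N$ and $u'\sim\Gamma$ can be coupled so that, with probability at least $1-Ch^\beta$,*

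$$u=u'\text{ on }X,\qquad \|u-u'\|\le Ch^{\beta+d/2}\log(1/h).$$

*Proof.* Write $\varpi(a)=\pi(a,G(a))$ and $\varpi_j(a)=\pi(a,G_j(a))$. The sets $A_j$ are disjoint, so

$$\begin{aligned}\int\Big|\varpi-\sum_j\varpi_j\Big|&\le\sum_j\int_{A_j}|\varpi-\varpi_j|+\sum_j\int_{A_j^c}\varpi_j+\int_{(\cup_jA_j)^c}\varpi\\&\le Ch^\beta\sum_jZ_j+e^{-N}Z,\end{aligned}$$

by Lemma 5 and (15). It follows that

$$Z=\big(1+O(h^\beta)\big)\sum_jZ_j, \tag{16}$$

and normalising gives the bound in total variation.

Draw $j$ with probability $w_j$, and then $a'$ with density $\varpi_j/Z_j$. Couple $a'$ maximally with a vector $a$ of density $\varpi/Z$. Put $u=\psi(a)+W$ and $u'=\psi_j(a')+W$, with the same independent $W$. By Lemmas 4 and 5, with probability at least $1-Ch^\beta$, both $a=a'\in A_j$ and $S_j(a')\le C\log(1/h)$. Then (14) gives the claim. ∎

If the solution is unique, $\Gamma$ is the Gauss–Newton approximation at the MAP estimate. By (6), the coupled draws differ by at most $Ch^{\alpha+\beta+d}\log(1/h)$ in $H^2$, which is negligible against the posterior spread $h^\alpha$. Closeness in total variation cannot hold on the whole function space in general, because $\Pi_N$ and $\Gamma$ live on different constraint sets.

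## 6 Selecting Among Several Solutions

By (4), the weight $w_j$ is the product of a norm factor and a determinant factor. The MAP estimate sees only the first. In the plane the second dominates, through a logarithmic divergence of the kind familiar from regularised determinants (Simon 2005, Chapter 9).

In this section $f\in H^\sigma\subset\mathcal C^\alpha$. Elliptic regularity then gives $u_j\in\mathcal I$, so $\|\hat u_j\|\le\|u_j\|$. The following lemma is proved in Appendix A.

**Lemma 6.** *Let $D_j=\frac12\log\big(\det(\Lambda_j\Lambda_j^*)/\det(\Lambda\Lambda^*)\big)$. If $d=1$, then $D_j=O(1)$. If $d=2$ and $L=-\Delta$, then*

$$D_j=m_j\log(1/h)+O(1),\qquad m_j=\frac1{2\pi}\int_\Omega g_y(x,u_j(x))\,dx.$$

**Theorem 5.** *Let Assumptions 1–3 hold with $f\in H^\sigma$, and let $E_j=\{u:|Ju-Ju_j|_\infty\le\varepsilon_0\}$. If $d=1$, then $\Pi_N(E_j)\ge c$ for every $j$. If $d=2$ and $L=-\Delta$, then*

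$$\Pi_N(E_j)\asymp h^{\,m_j-\min_km_k}.$$

*Proof.* By (4) and Lemma 6, the weights $w_j$ have the stated orders. On $\{\|\psi(a)\|\le R\sqrt N\}$, (12) and (13) show that $E_j$ coincides with $\{a\in A_j\}$. Lemma 5, (15) and (16) give $\Pi_N(E_j)=w_j(1+O(h^\beta))+O(e^{-N})$. ∎

The exponents depend on neither the prior nor the arrangement of the nodes.

### 6.1 An Allen–Cahn Equation

Let $d=2$, and let $\lambda$ lie strictly between the first two Dirichlet eigenvalues of $-\Delta$. Put $F(y)=\lambda(y^3-y)$. The Dirichlet problem $-\Delta w+F(w)=0$ has the nondegenerate solution $0$. It also has a smooth nonzero solution $\varphi$, namely a minimiser of its energy.

Every nonzero solution $w$ is an eigenfunction of $-\Delta+\lambda w^2$ with eigenvalue $\lambda$. The second eigenvalue of that operator exceeds $\lambda$, so $\lambda$ is the lowest. Hence $-\Delta+3\lambda w^2-\lambda$ is positive definite, and all solutions are nondegenerate.

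Now take $L=-\Delta$, $f=0$ and

$$g(x,y)=F(y+\varphi(x))-F(\varphi(x)).$$

Assumptions 2 and 3 hold, and the solutions of (1) are the functions $w-\varphi$. The zero function is one of them, so the MAP estimate is $0$ for every set of nodes. On the other hand, $g_y(\cdot,w-\varphi)=\lambda(3w^2-1)$, so $m_j$ is smallest precisely at $w=0$. By Theorems 3 and 5, the posterior converges to the point mass at $-\varphi\ne0$.

## 7 Other Semilinear Equations

A cruder version of Theorem 2 needs no ellipticity, and so applies to Burgers' equation in space and time, for instance. In this section $\Omega$ is a bounded Lipschitz domain, $\tau>k+d/2$, the prior lives on $C^k(\bar\Omega)$, and

$$\mathcal Z[u]=Lu+g\big(\cdot,(\partial^\gamma u)_{|\gamma|<k}\big).$$

Here $L$ is a linear operator of order $k$ whose leading coefficients have no common zero in $\bar\Omega$. The function $g$ is a polynomial of degree $r\ge1$ in its second argument, and all coefficients are smooth. The nodes satisfy Assumption 1, and homogeneous linear conditions of order at most $k$ are imposed at any of the boundary nodes. The posterior is defined as in Section 3.1, with $J$ collecting all derivatives of order less than $k$ on $X$.

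**Proposition 4.** *If a fixed $u^*\in H^\tau$ satisfies the equation and the boundary conditions, then*

$$\int\|\mathcal Z[u]\|_2\,\Pi_N(du)\le Ch^{\tau-k}(N\log N)^{r/2}.$$

*Proof.* The functions $(\cdot-x_i)^\gamma\chi_{x_i}$, $|\gamma|\le k$, show that $\|\Psi(a,z)\|\le Ch^{-\tau}(|a|+|z|)$. Moreover, $\|\psi(Ju^*)\|\le\|u^*\|$, and $G$ is Lipschitz near $Ju^*$, uniformly in $N$. Thus $\|\psi(a)\|\le C$ on the ball $|a-Ju^*|\le h^\tau$, whose volume is at least $e^{-CN\log N}$. The Sobolev embedding gives $|a|\le C\sqrt N\|\psi(a)\|$ for all $a$. Therefore

$$\mathbb E_{\Pi_N}e^{\|\psi\|^2/4}=\frac{\int e^{-\|\psi(a)\|^2/4}\,da}{\int e^{-\|\psi(a)\|^2/2}\,da}\le e^{CN\log N},$$

and $\mathbb E\|\psi\|^l\le C(N\log N)^{l/2}$ for $l\le r$.

Since $H^{\tau-k}$ is an algebra, (6) gives $\|\mathcal Z[\psi]\|_2\le Ch^{\tau-k}(1+\|\psi\|)^r$. Also

$$|\mathcal Z[\psi+W]-\mathcal Z[\psi]|\le C(1+\|\psi\|)^{r-1}(Y+Y^r),\qquad Y=\sum_{|\gamma|\le k}|\partial^\gamma W|.$$

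By (6), each $\partial^\gamma W(x)$ has standard deviation at most $Ch^{\tau-k-d/2}$, so $\mathbb E\|Y+Y^r\|_2\le Ch^{\tau-k}\sqrt N$. Taking expectations and using the independence of $a$ and $W$ completes the proof. ∎

The bound tends to zero when $\tau>k+rd/2$. Turning it into an error bound requires a stability estimate for the particular equation.

## 8 Conclusion

For semilinear elliptic equations satisfying Assumptions 1–3, the exact Bayesian solver is consistent and contracts at the best possible rate. When the solution is unique, its Gauss–Newton approximation is asymptotically exact. When there are several solutions, the correct approximation is a mixture weighted by (4), and the component at the MAP estimate may have vanishing weight.

Several cases are not settled here. The nodes were assumed quasi-uniform, and it is not known whether the extra smoothness required for $d\ge5$ is necessary. For $d\ge3$, Theorem 4 identifies the weights, but their asymptotics were not determined. Outside the elliptic class only the residual bound of Proposition 4 was obtained. Quasilinear and fully nonlinear equations would need a replacement for (3), since their constraints are not in general graphs over the lower-order derivatives.

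## Appendix A: Computing the Determinants

This appendix proves Lemma 6. Put $V=g_y(\cdot,\hat u_j)$, which is bounded in $H^\sigma$ and satisfies $\|V-g_y(\cdot,u_j)\|_\infty\le Ch^\alpha$. Define $K:\mathbb H_0\to\mathbb H_0$ by $Kv=L^{-1}(Vv)$, where $L^{-1}$ is the Dirichlet inverse. Then $\Lambda_j=\Lambda(I+K)$. Since $\|Kv\|\le C\|v\|_{H^\sigma}$, the $i$th singular value of $K$ is at most $Ci^{-2/d}$.

**Reduction to a trace.** If $y=v+Kv$, then $(L+V)Kv=Vy$. By (10) and the closeness of $V$ to $g_y(\cdot,u_j)$, this gives $\|Kv\|_{H^2}\le C\|y\|_2$, and hence $\|v\|_2\le C\|y\|$. Interpolation then yields

$$\|v\|\le\|y\|+C\|v\|_{H^\sigma}\le C\|y\|+\tfrac12\|v\|.$$

As $K$ is compact, $I+K$ is invertible, with a uniformly bounded inverse.

Let $U=\Lambda^*(\Lambda\Lambda^*)^{-1/2}$. This is an isometry, and $P=UU^*$ is the orthogonal projection onto $(\ker\Lambda)^\perp$. Then

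$$2D_j=\log\det(I+T),\qquad T=U^*(K+K^*+KK^*)U.$$

Here $I+T\succeq cI$, and $K$ and $T$ have bounded Hilbert–Schmidt norms. Applying $\log(1+t)=t+O(t^2)$ to the eigenvalues of $T$ gives

$$D_j=\operatorname{tr}(PK)+O(1).$$

For $d=1$ the trace norm of $K$ is bounded, which proves the first claim.

**Removing the nodes.** Let $d=2$ and $L=-\Delta$. Take averaged Taylor polynomials of degree $\lceil\tau\rceil$ over discs in $\Omega$ with radii of order $h$, and glue them by a smooth partition of unity at scale $h$. This gives the standard quasi-interpolant $Qv(y)=\int_\Omega Q(y,x)v(x)\,dx$. It has rank at most $CN$, and

$$|Q(y,x)|\le Ch^{-2}\mathbf 1\{|x-y|\le Ch\},\qquad\int_\Omega Q(y,x)\,dx=1.$$

By the Bramble–Hilbert lemma and interpolation, $Q$ is uniformly bounded on $H^2$, and $\|v-Qv\|_{H^\sigma}\le Ch^2\|v\|$. Put $K_1v=L^{-1}(VQv)$. Then

$$|\operatorname{tr}P(K-K_1)|\le N\|K-K_1\|\le CNh^2\le C.$$

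Next, $Q(I-P):\mathbb H_0\to H^\sigma$ has bounded trace norm. Indeed, for $v\in\ker\Lambda$, Theorem 1 and (10) give $\|v\|_{H^2}\le Ch^\sigma\|v\|$. If $\sigma\ge2$, interpolation gives $\|v\|_{H^\sigma}\le Ch^2\|v\|$, so all singular values of $Q(I-P)$ are at most $Ch^2$. If $\sigma<2$, factoring through $H^2$ shows that the $i$th is at most $Ch^\sigma i^{-(2-\sigma)/2}$. In both cases their sum over $i\le CN$ is bounded. Consequently $\operatorname{tr}K_1(I-P)=O(1)$, and $D_j=\operatorname{tr}K_1+O(1)$.

**Evaluating the trace.** With $G_\Omega$ the Dirichlet Green's function,

$$\operatorname{tr}K_1=\int_\Omega V(y)\int_\Omega Q(y,x)G_\Omega(x,y)\,dx\,dy.$$

The maximum principle, applied to the harmonic part of $G_\Omega$, gives

$$G_\Omega(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+O\big(1+|\log\operatorname{dist}(y,\partial\Omega)|\big).$$

By the properties of $Q(y,x)$, the inner integral equals $(2\pi)^{-1}\log(1/h)$ up to an error of the same form, which is integrable in $y$. Since $\int_\Omega V=2\pi m_j+O(h^\alpha)$, the second claim follows. ∎
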